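\documentclass[reprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\begin{document}

\title{A Matched Signal Recycling Scheme for the Closest Broadband Approach to the Optical-Loss Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical losses put a floor under the quantum noise of gravitational-wave detectors. Broadband signal recycling [arXiv:2011.04793] and bidirectional internal squeezing [arXiv:2605.16512] approach this floor in shot noise. Both place active elements in the signal-recycling cavity (SRC), where their noise adds to the SRC loss. We show that, for one reflectivity of the signal-recycling mirror, the lossy interferometer is equivalent to a lossless one behind a frequency-independent attenuator. With this mirror, an external squeezer and amplifier and ideal filter cavities, the total quantum noise stays within a constant factor of the loss limit at all frequencies. The factor tends to one for ideal components. We obtain the limit in closed form, including radiation pressure, and prove it for arbitrary quantum strategies at the dark port. We also prove that no linear network with components of the same quality reaches a smaller worst-case factor in shot noise. For advanced LIGO parameters, amplifier loss causes over five times less excess noise in the kilohertz band than in bidirectional internal squeezing. The drawback is that the low-frequency performance requires filter cavities of very low loss.
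\end{abstract}

\maketitle

\section{Introduction}

Vacuum fluctuations of light enter a laser interferometric gravitational-wave detector as shot noise at high frequencies and as radiation pressure noise at low frequencies. Their balance gives the \textit{standard quantum limit}~\cite{BK}, which can be surpassed by correlating them~\cite{Kimble}. The lossless \textit{quantum Cram\'er-Rao bound}~\cite{TWC} can be lowered at will by squeezing. The limit that survives both measures comes from optical loss~\cite{DBS,Tsang,MSE,Korobko23}.

Loss in the output chain can be overcome by amplifying the light before it~\cite{Caves}. This is not possible for the round-trip loss $\epsilon_{\rm arm}$ of the arm cavities, or for the round-trip loss $\epsilon_{\rm SRC}$ of the central optics in the signal-recycling cavity (SRC). To first order, these two losses bound the strain noise spectral density from below by~\cite{MSE}
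\begin{equation}\label{eq:MSE}
S_\epsilon\approx\frac{\hbar c^2}{4L^2\omega_0P_{\rm arm}}
\left[\epsilon_{\rm arm}+\frac{T_{\rm ITM}}{4}\Big(1+\frac{\Omega^2}{\gamma^2}\Big)\epsilon_{\rm SRC}\right].
\end{equation}
Here $\Omega$ and $\omega_0$ are the signal and laser angular frequencies. Each arm has length $L$, power $P_{\rm arm}$ and bandwidth $\gamma=cT_{\rm ITM}/(4L)$, with $T_{\rm ITM}$ the transmissivity of the input test mass (ITM).

The proposals for approaching Eq.~\eqref{eq:MSE} fall into two classes. In the first, an active element sits inside a recycling cavity. Examples are white light cavities and their stable variants~\cite{Miao15,Li,Dmitriev}, internal squeezing~\cite{Korobko19,Korobko23} and cyclic-quadrature amplification~\cite{Suzuki}. The broadband signal recycling (BSR) scheme of Zhang, Bentley and Miao~\cite{ZBM} brings the shot noise close to Eq.~\eqref{eq:MSE} over the whole band. It needs an unstable optomechanical filter, and its noise budget calls for a ratio of temperature to mechanical quality factor below $5\times10^{-13}$\,K. The strongest result we know of is the bidirectional internal squeezing (BIS) of Vermeulen, Koca and McCuller~\cite{VKM}. There, two optical parametric amplifiers (OPAs) in the SRC saturate Eq.~\eqref{eq:MSE} in shot noise, if they are lossless and have high gain.

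In the second class, the light is squeezed before the interferometer and amplified after it~\cite{Caves}, and filter cavities rotate the quadratures~\cite{Kimble}. Rittmeyer \textit{et al.}~\cite{Rittmeyer} recently showed how to do this along a single path, without Faraday isolators.

Two problems remain. First, Eq.~\eqref{eq:MSE} has no radiation pressure term, and both BSR and BIS increase the radiation pressure noise. These works therefore do not tell us how low the total noise can be. Second, real active elements are noisy. Inside the SRC their noise competes with $\epsilon_{\rm SRC}\sim10^{-3}$, whereas a very good OPA loses about $1\%$~\cite{Vahlbruch}. It then matters which configuration makes the best use of imperfect components.

We address both problems with a scheme of the second class, which we call matched signal recycling (MSR). Its components are the known ones. What is new is the choice of the signal-recycling mirror (SRM), the exact loss limit that this choice reveals [Eq.~\eqref{eq:lim}], and a sum rule showing that no linear network follows the shot-noise limit more closely over the band [Eqs.~\eqref{eq:sum} and \eqref{eq:minimax}].

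\section{Design concept and quantum noise}\label{sec:design}

The SRC of the scheme is passive and is tuned for resonant sideband extraction. The ingoing light passes a squeezer and filter cavities before it reaches the SRM. The outgoing light passes filter cavities and a phase-sensitive amplifier before homodyne detection. No recycling loop contains gain, so there is no instability to control.

The idea is that Eq.~\eqref{eq:MSE} is a constant plus a term in $\Omega^2$, as is the shot noise of a simple cavity. With the right bandwidth, a simple cavity therefore already has the shape of the loss limit. We now turn this into an exact equivalence, which is an optical version of the simultaneous matching of a lossy two-port~\cite{Pozar}.

We use the usual single-mode model of the differential mode~\cite{BC}. The arms are tuned, $\Omega\ll c/L$, and the delay in the SRC is neglected. ``Exact'' will always mean exact in this model. Bold symbols are pairs of amplitude and phase quadrature operators, and vacuum has unit single-sided spectral density. The arm mode $\bm A$ and the differential displacement $x$ of the test masses, each of mass $M$, obey
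\begin{subequations}\label{eq:model}
\begin{align}
\dot{\bm A}&=-(\gamma+\gamma_\epsilon)\bm A+\sqrt{2\gamma}\,\bm c+\sqrt{2\gamma_\epsilon}\,\bm n_0+\bm J,\\
\bm d&=-\bm c+\sqrt{2\gamma}\,\bm A,\\
\bm J&=\big(0,\;G(x+Lh)\big)^T,\qquad M\ddot x=4\hbar GA_1 .
\end{align}
\end{subequations}
Here $h$ is the strain, $G^2=2\omega_0P_{\rm arm}/(\hbar cL)$, and $\gamma_\epsilon=\lambda\gamma$ with $\lambda=\epsilon_{\rm arm}/T_{\rm ITM}$. The fields $\bm c$ and $\bm d$ arrive at and leave the ITM.

Each pass through the central optics transmits a power fraction $\tau=\sqrt{1-\epsilon_{\rm SRC}}<1$. On the SRM side of these optics, the ingoing field $\bm e$ and the outgoing field $\bm f$ satisfy
\begin{equation}\label{eq:loss}
\bm c=\sqrt\tau\,\bm e+\sqrt{1-\tau}\,\bm n_1,\quad
\bm f=\sqrt\tau\,\bm d+\sqrt{1-\tau}\,\bm n_2 .
\end{equation}
The fields $\bm n_0,\bm n_1,\bm n_2$ are independent vacua. An SRM with amplitude reflectivity $\rho$ and transmissivity $t_s=\sqrt{1-\rho^2}$ connects $\bm e$ and $\bm f$ to the input $\bm a$ and the output $\bm b$:
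\begin{equation}\label{eq:SRM}
\bm e=t_s\bm a-\rho\bm f,\qquad \bm b=t_s\bm f+\rho\bm a .
\end{equation}

Eliminating $\bm c,\bm d,\bm e,\bm f$ gives
\begin{equation}\label{eq:red}
\dot{\bm A}=-\Gamma\bm A+\kappa\bm a+\bm\xi+\bm J,\quad
\bm b=-\eta\bm a+\kappa\bm A+\bm\zeta ,
\end{equation}
where
\begin{align}
\eta&=\frac{\tau-\rho}{1-\rho\tau},\qquad
\kappa^2=\frac{2\gamma\tau t_s^2}{(1-\rho\tau)^2}=2\gamma\tau\frac{1-\eta^2}{1-\tau^2},\nonumber\\
\Gamma&=\gamma_\epsilon+\gamma\frac{1+\rho\tau}{1-\rho\tau}
=\gamma\Big[\lambda+\frac{1+\tau^2-2\eta\tau}{1-\tau^2}\Big],\nonumber\\
\bm\xi&=\frac{\sqrt{2\gamma(1-\tau)}}{1-\rho\tau}(\bm n_1-\rho\sqrt\tau\,\bm n_2)+\sqrt{2\gamma_\epsilon}\,\bm n_0,\nonumber\\
\bm\zeta&=\frac{t_s\sqrt{1-\tau}}{1-\rho\tau}(\bm n_2-\sqrt\tau\,\bm n_1).\label{eq:coef}
\end{align}
In each quadrature, the two noises have the spectral densities
\begin{equation}\label{eq:gram}
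S_{\xi\xi}=2\Gamma-\kappa^2,\quad S_{\zeta\zeta}=1-\eta^2,\quad S_{\xi\zeta}=-\kappa(1-\eta).
\end{equation}

We call the SRM \textit{matched} when $\kappa^2=2\eta\Gamma$. By Eq.~\eqref{eq:coef}, this means
\begin{equation}\label{eq:match}
\eta+\frac1\eta=\tau+\frac1\tau+\lambda\Big(\frac1\tau-\tau\Big),\qquad
\rho=\frac{\tau-\eta}{1-\tau\eta}.
\end{equation}
The first equation has exactly one root with $0<\eta\le\tau$. It gives $0\le\rho<1$, so the matched mirror always exists. From now on $\eta$ denotes this root. We write $\gamma_*$ for the corresponding $\Gamma=\kappa^2/(2\eta)$ and introduce an effective loss $\epsilon_*$:
\begin{equation}\label{eq:star}
\begin{split}
\epsilon_*&=\frac1\eta-\eta\approx\sqrt{\epsilon_{\rm SRC}^2+\frac{4\epsilon_{\rm arm}\epsilon_{\rm SRC}}{T_{\rm ITM}}},\\
\gamma_*&=\frac{\gamma\,\epsilon_*}{1/\tau-\tau}\approx\gamma\,\frac{\epsilon_*}{\epsilon_{\rm SRC}} .
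\end{split}
\end{equation}

Now define
\begin{equation}
\bm u=\frac{\bm\xi}{\sqrt{2\gamma_*(1-\eta)}},\qquad
\bm w=\frac{\bm\zeta}{\sqrt{1-\eta}}+\sqrt\eta\,\bm u .
\end{equation}
By Eq.~\eqref{eq:gram}, these are orthonormal real combinations of the $\bm n_j$, so they are independent vacuum fields. In terms of them, Eq.~\eqref{eq:red} reads
\begin{subequations}\label{eq:normal}
\begin{gather}
\bm a'=\sqrt\eta\,\bm a+\sqrt{1-\eta}\,\bm u,\quad
\bm b=\sqrt\eta\,\bm b'+\sqrt{1-\eta}\,\bm w,\label{eq:att}\\
\dot{\bm A}=-\gamma_*\bm A+\sqrt{2\gamma_*}\,\bm a'+\bm J,\quad
\bm b'=\sqrt{2\gamma_*}\,\bm A-\bm a' .
\end{gather}
\end{subequations}
\textit{The matched interferometer is thus a lossless cavity of bandwidth $\gamma_*$ behind an attenuator of constant transmissivity $\eta$.} The arm mode has not been redefined, so the equivalence includes radiation pressure.

The lossless cavity has the familiar input/output relation~\cite{Kimble}
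\begin{equation}\label{eq:IO}
b_1'=e^{2i\beta}a_1',\quad
b_2'=e^{2i\beta}(a_2'-\mathcal Ka_1')+\frac{e^{i\beta}h}{\sqrt{S_0}},
\end{equation}
with $\beta=\arctan(\Omega/\gamma_*)$ and
\begin{equation}\label{eq:K}
\mathcal K=\frac{16\omega_0P_{\rm arm}\gamma_*}{McL\Omega^2(\gamma_*^2+\Omega^2)},\quad
S_0=\frac{\gamma_*^2+\Omega^2}{2\gamma_*G^2L^2}.
\end{equation}
Equivalently $S_0=h_{\rm SQL}^2/(2\mathcal K)$, where $h_{\rm SQL}^2=8\hbar/(M\Omega^2L^2)$.

Let $\nu_s$ be the spectral density of the squeezed quadrature at the SRM. Let $\nu_a$ be the noise added by the amplifier and the detector, referred to the SRM. We read out $b_2+kb_1$ for a real $k(\Omega)$, and squeeze the input quadrature proportional to $a_2-(\mathcal K-k)a_1$. Equations~\eqref{eq:att} and \eqref{eq:IO} give the strain noise
\begin{gather}
S=S_0\left\{V_{\rm in}\big[1+(\mathcal K-k)^2\big]+V_{\rm out}(1+k^2)\right\},\label{eq:Sk}\\
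V_{\rm in}=1-\eta+\eta\nu_s,\qquad V_{\rm out}=(1-\eta+\nu_a)/\eta .\nonumber
\end{gather}
The minimum is at $k=\mathcal KV_{\rm in}/(V_{\rm in}+V_{\rm out})$, where
\begin{equation}\label{eq:SMSR}
S_{\rm MSR}=S_0\left[V_{\rm in}+V_{\rm out}+\frac{V_{\rm in}V_{\rm out}}{V_{\rm in}+V_{\rm out}}\,\mathcal K^2\right].
\end{equation}
This form is known for interferometers with external loss only~\cite{DKM}. Matching makes it exact with both internal losses included.

The two rotations can be realised without approximation. Each angle has a tangent $C/[\Omega^2(\Omega^2+\gamma_*^2)]$ with a real constant $C\neq0$. We factorise
\begin{equation}
\Omega^2(\Omega^2+\gamma_*^2)+iC=(\Omega^2+s_1^2)(\Omega^2+s_2^2).
\end{equation}
The $s_j^2$ are not real, so we can choose ${\rm Re}\,s_j>0$. A lossless cavity with bandwidth ${\rm Re}\,s_j$ and detuning ${\rm Im}\,s_j$ rotates the quadratures by $\arg(\Omega^2+s_j^2)$. Two cavities in each path therefore suffice, as in Ref.~\cite{Kimble}.

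For $\nu_s,\nu_a\to0$, Eq.~\eqref{eq:SMSR} tends to
\begin{equation}\label{eq:lim}
S_{\rm lim}=S_\epsilon\left[1+\frac{\eta\,\mathcal K^2}{(1+\eta)^2}\right],\qquad S_\epsilon\equiv\epsilon_*S_0 .
\end{equation}
Inserting Eq.~\eqref{eq:star} shows that this $S_\epsilon$ is the exact version of Eq.~\eqref{eq:MSE}. We prove in Sec.~\ref{sec:opt} that $S_{\rm lim}$ cannot be surpassed.

For imperfect components, the shot-noise part of Eq.~\eqref{eq:SMSR} equals $FS_\epsilon$ at every frequency, with
\begin{equation}\label{eq:F}
F=1+\frac{\eta\nu_s+\nu_a/\eta}{\epsilon_*}\approx1+\frac{\nu_s+\nu_a}{\epsilon_*}.
\end{equation}
Since $4V_{\rm in}V_{\rm out}\le(V_{\rm in}+V_{\rm out})^2$, the total noise satisfies
\begin{equation}\label{eq:total}
S_{\rm MSR}\le FS_\epsilon\Big(1+\frac{\mathcal K^2}{4}\Big)\le\frac{(1+\eta)^2}{4\eta}\,F\,S_{\rm lim}.
\end{equation}

We take the advanced LIGO values used in Ref.~\cite{ZBM}: $L=4$\,km, $P_{\rm arm}=800$\,kW, $T_{\rm ITM}=0.014$, $\epsilon_{\rm arm}=100$\,ppm and $\epsilon_{\rm SRC}=1000$\,ppm. We also set $M=40$\,kg and a wavelength of 1064\,nm. Then
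\begin{equation}
t_s^2\approx0.52,\qquad \gamma_*/2\pi\approx227\,{\rm Hz},\qquad \epsilon_*\approx0.54\% .
\end{equation}
The prefactor $(1+\eta)^2/(4\eta)$ in Eq.~\eqref{eq:total} exceeds one by only $2\times10^{-6}$. The noise of the active elements now competes with $\epsilon_*$, which is $5.4$ times $\epsilon_{\rm SRC}$.

\section{Quantum limit and optimality}\label{sec:opt}

We now compare MSR with all other configurations that have the same arms and central optics, Eqs.~\eqref{eq:model} and \eqref{eq:loss}. Such a configuration is an apparatus that receives $\bm f$ and returns $\bm e$, with any SRM or with none. We may still use Eq.~\eqref{eq:SRM} with the matched $\rho$ as a \emph{definition} of $\bm a$ and $\bm b$. It is equivalent to
\begin{equation}\label{eq:undo}
\bm a=t_s\bm e+\rho\bm b,\qquad \bm f=t_s\bm b-\rho\bm e ,
\end{equation}
which describes a lossless mirror. Every configuration can therefore be regarded as the system~\eqref{eq:normal}, followed by this mirror and then by the apparatus.

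\textit{Arbitrary strategies.---}Let the apparatus be any quantum device. It may use non-Gaussian or entangled states, coherent feedback, adaptive measurements, and feedback forces on the test masses. We assume that it obtains information only through the dark port and has been operating since the remote past. The signal is a deterministic waveform with parameters $\theta_j$. We take its spectrum $h(\Omega)$ to be smooth and confined to a bounded band that excludes $\Omega=0$.

Following the channel simulation method~\cite{DKG,DM}, we move the signal into the state of the loss ports. Set $\nu_s=\nu_a=0$ in $V_{\rm in}$, $V_{\rm out}$ and the optimal $k$, and define the classical fields
\begin{equation}\label{eq:disp}
\begin{split}
\bar{\bm u}&=\sigma\sqrt{V_{\rm in}}\,e^{-2i\beta}\,(k-\mathcal K,\;1)^T,\\
\bar{\bm w}&=\sigma\sqrt{V_{\rm out}}\,(k,\;1)^T,\qquad
\sigma=\frac{e^{i\beta}\sqrt{S_0}}{S_{\rm lim}}\,h .
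\end{split}
\end{equation}
In the time domain they are real. They, and the motion they cause, vanish as $t\to\pm\infty$. By Eqs.~\eqref{eq:att} and \eqref{eq:IO}, adding them to $\bm u$ and $\bm w$ changes $\bm b/\sqrt\eta$ by
\begin{equation}
\sigma\begin{pmatrix}V_{\rm out}k-V_{\rm in}(\mathcal K-k)\\ V_{\rm in}+V_{\rm out}+V_{\rm in}\mathcal K(\mathcal K-k)\end{pmatrix}
=\begin{pmatrix}0\\ e^{i\beta}h/\sqrt{S_0}\end{pmatrix}.
\end{equation}
This is exactly the effect of the signal.

Consider two experiments. One has the signal and vacuum at the loss ports. The other has no signal, and the loss ports are in the coherent state $|\bar{\bm u},\bar{\bm w}\rangle$. The difference between the two drives produces a classical solution of the linear interferometer equations with $\bm a=\bm b=0$, and hence with $\bm e=\bm f=0$. Adding this solution maps the Heisenberg equations of one experiment onto those of the other, and leaves every operator of the apparatus unchanged. The outcome statistics are therefore the same. Any strategy thus amounts to a fixed, signal-independent measurement on $|\bar{\bm u},\bar{\bm w}\rangle$.

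The Fisher information matrix $\mathcal F$ of a measurement cannot exceed the quantum Fisher information of the state~\cite{Braunstein}. For a coherent state with mean quadratures $\bar{\bm u}$, the latter is $4\,{\rm Re}\int_0^\infty\partial_j\bar{\bm u}^\dagger\partial_l\bar{\bm u}\,d\Omega/2\pi$, and $\bar{\bm w}$ adds a similar term. Both fields are linear in $h$, and Eq.~\eqref{eq:Sk} gives $|\bar{\bm u}|^2+|\bar{\bm w}|^2=|h|^2/S_{\rm lim}$. Hence, as matrices,
\begin{equation}\label{eq:Fisher}
\big[\mathcal F_{jl}\big]\le\left[4\,{\rm Re}\int_0^\infty\frac{d\Omega}{2\pi}\,\frac{\partial_jh^*\,\partial_lh}{S_{\rm lim}}\right].
\end{equation}
The right-hand side is the Fisher information of a record with Gaussian noise $S_{\rm lim}$. Ideal MSR produces such a record, so it attains the bound for all waveforms and parameters at once. \textit{Equation~\eqref{eq:lim} is therefore the exact quantum limit from the two losses.} Taking narrow-band signals shows, in particular, that every stationary linear detector has $S\ge S_{\rm lim}$.

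It follows that the total noise can never reach Eq.~\eqref{eq:MSE}. For the parameters above, the second term of Eq.~\eqref{eq:lim} dominates below 62\,Hz. At 10\,Hz it raises the limit by a factor of 42 in amplitude. Minimising over $\mathcal K$ gives
\begin{equation}\label{eq:SQL}
S_{\rm lim}\ge\frac{1-\eta}{\sqrt\eta}\,h_{\rm SQL}^2\approx\frac{\epsilon_*}{2}\,h_{\rm SQL}^2 .
\end{equation}
These optics thus allow the standard quantum limit to be beaten by at most a factor of about 19 in amplitude. Loss-induced floors of this type were found for particular readouts in Ref.~\cite{Kimble}. Equation~\eqref{eq:SQL} holds for all readouts.

\textit{Imperfect components.---}We next restrict the quality of the components. As in the saturation results of Refs.~\cite{ZBM,VKM}, we consider the shot noise, that is, $M\to\infty$.

The apparatus is now a linear time-invariant network. It may contain any finite number of lossless passive parts: mirrors, circulators, phase shifts, delay lines, and optical or mechanical modes with number-conserving couplings. Gain and loss enter through single-pass elements or through extra terms in the equations of the modes. To each of these we assign a matrix $P$:
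\begin{equation}\label{eq:elements}
\begin{aligned}
\bm y_{\rm out}&=X\bm y_{\rm in}+\bm n, & P&=XX^T-1,\\
\dot{\bm q}&=\dots+Y\bm q+\bm n, & P&=Y+Y^T .
\end{aligned}
\end{equation}
The vectors may comprise several beams or modes, and $X$ and $Y$ are real. The noise $\bm n$ is white, has the symmetrised spectral matrix $N$, and is independent between elements. An input port is the case $X=0$.

The light is read by homodyne detectors, whose currents may be fed back linearly as displacements or forces. The complete system must be stable, although its parts need not be. We say that the network has quality $(\nu_s,\nu_a)$, with $0\le\nu_s\le1$ and $\nu_a\ge0$ not both zero, if each detector adds a noise of at least $\nu_a$ and each element obeys
\begin{equation}\label{eq:quality}
N\ge-\nu_sP,\qquad N\ge\nu_aP .
\end{equation}
In words, no element squeezes below $\nu_s$, and none amplifies with an added noise below $\nu_a$ in the high-gain limit. The second condition resembles the noise measure of Haus and Adler~\cite{Haus}.

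Vacuum inputs and passive losses have $N=-P\ge0$ and always satisfy Eq.~\eqref{eq:quality}. A crystal with parametric rate $g$ and loss rate $\ell<g$ has $Y={\rm diag}(g-\ell,-g-\ell)$ and $N=2\ell$. Its quality is
\begin{equation}\label{eq:crystal}
\nu_s=\frac{\ell}{g+\ell},\qquad \nu_a=\frac{\ell}{g-\ell}.
\end{equation}
These are also the squeezed variance and the input-referred added noise after long propagation in the crystal, or through a chain of such crystals. MSR can thus be built with the same $\nu_s$ and $\nu_a$ that characterise the material.

The optomechanical filter of BSR is covered too. Let it have coupling rate $g$, optical loss rate $\ell$, mechanical amplitude damping $\gamma_m$, and thermal rate $\Gamma_m=(2\bar n+1)\gamma_m$. For each quadrature,
\begin{equation}
Y=\begin{pmatrix}-\ell&\pm g\\ \pm g&-\gamma_m\end{pmatrix},\qquad
N=\begin{pmatrix}2\ell&0\\0&2\Gamma_m\end{pmatrix}.
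\end{equation}
Since $\Gamma_m\ge\gamma_m$, Eq.~\eqref{eq:quality} holds with $\nu_s=\nu_a=\sqrt{\ell\Gamma_m}/(g+\sqrt{\ell\Gamma_m})$.

Let the currents be combined linearly into an output $h_{\rm out}=h+\text{noise}$, with noise spectral density $S$. We will show that \textit{every network of quality $(\nu_s,\nu_a)$ obeys}
\begin{equation}\label{eq:sum}
\int_0^\infty\frac{d\Omega}{2\pi}\,\frac{1}{S-(1-\nu_s)S_\epsilon}\le\frac{\eta}{\nu_s+\nu_a}\,\frac{\omega_0P_{\rm arm}L}{\hbar c}.
\end{equation}
For a lossless passive detector ($\eta=\nu_s=1$, $\nu_a=0$) this is Mizuno's sensitivity-bandwidth limit~\cite{Mizuno}, which active elements are designed to evade. The proof has four steps.

(1) We first set aside most of the internal loss noise. For $\mathcal K=0$, the quantities $h$, $u_2$ and $w_2$ reach the network only through one fixed combination in $b_2$. By Eqs.~\eqref{eq:att} and \eqref{eq:IO}, $\bm u$ and $\bm w$ therefore contribute at least $\epsilon_*S_0=S_\epsilon$ to $S$. Let a tilde denote a noise computed with the spectral densities of $\bm u$ and $\bm w$ formally reduced from $1$ to $\nu_s$. Then
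\begin{equation}\label{eq:D}
\tilde S\le D\equiv S-(1-\nu_s)S_\epsilon .
\end{equation}
The two attenuators in Eq.~\eqref{eq:att} now have $N=-\nu_sP\geq0$, so they still satisfy Eq.~\eqref{eq:quality}.

(2) Next we bound the variance of an estimator $O=\int\phi(t)h_{\rm out}(t)\,dt$, using the adjoint network~\cite{Director}. Suppose a classical perturbation $\delta\bm y(t)$ is added to a beam, or to the equation of a mode. Then $O$ changes by $\int\bm z\cdot\delta\bm y\,dt$, which defines a real weight $\bm z(t)$ for that beam or mode. By the chain rule, the weights obey the transposed equations, run backward in time. For example, $\bm z_{\rm in}=X^T\bm z_{\rm out}$ and $-\dot{\bm z}=\dots+Y^T\bm z$.

A lossless passive part has the form $\dot{\bm q}=(H-\frac12B^TB)\bm q-B^TU\bm y_{\rm in}$, $\bm y_{\rm out}=B\bm q+U\bm y_{\rm in}$, with $H$ antisymmetric and $U$ orthogonal. Transposing gives $-d|\bm z|^2/dt=|\bm z_{\rm out}|^2-|\bm z_{\rm in}|^2$. A delay $T$ obeys the same balance with $|\bm z|^2$ replaced by $\int_t^{t+T}|\bm z_{\rm out}|^2dt'$. Let $W(t)\ge0$ be the sum of these quantities over all modes and delay lines. Summing the balances gives
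\begin{equation}\label{eq:balance}
-\dot W=\sum_jp_j,\qquad p_j=\bm z_j^TP_j\bm z_j ,
\end{equation}
where $\bm z_j$ is the weight of the noise of element $j$. The sum also includes the detectors. For these, $p_j=z_j^2$, where $z_j$ is the total weight of the current, including its effect through feedback. An actuator only adds a term to a beam or mode and does not alter the balance. Discarded beams have zero weight.

We choose $\phi$ so that the currents enter $O$ with square-integrable coefficients. By stability, all weights are then square integrable. Thus $W$ and $\dot W$ are integrable, and $W\to0$ as $t\to\pm\infty$. With $p^\pm=\max(\pm p,0)$, Eq.~\eqref{eq:balance} implies
\begin{equation}
\sum_j\int p_j^+dt=\sum_j\int p_j^-dt\equiv\Pi .
\end{equation}
Equation~\eqref{eq:quality} gives $\bm z_j^TN_j\bm z_j\ge\nu_ap_j^++\nu_sp_j^-$, and the same holds for the detectors. Since the noises are independent,
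\begin{equation}\label{eq:var}
\widetilde{\rm Var}\,O=\frac12\sum_j\int\bm z_j^TN_j\bm z_j\,dt\ge\frac{\nu_s+\nu_a}{2}\,\Pi .
\end{equation}

(3) We now relate $\Pi$ to the weight $\bm z_A$ of the arm mode. Let $I_a$ and $I_b$ be the integrals of $|\bm z_{a'}|^2$ and $|\bm z_{b'}|^2$ over $t>0$. The balance for the lossless cavity in Eq.~\eqref{eq:normal} is $|\bm z_A(0)|^2=I_b-I_a$. Across the attenuators, $\bm z_a=\sqrt\eta\,\bm z_{a'}$ and $\bm z_{b'}=\sqrt\eta\,\bm z_b$. The balance for everything outside them, integrated over $t>0$, gives $0\le W_{\rm outside}(0)\le\Pi+\eta I_a-I_b/\eta$. Therefore
\begin{equation}\label{eq:Pi}
\Pi\ge I_b/\eta-\eta I_a\ge|\bm z_A(0)|^2/\eta .
\end{equation}

(4) Finally, let the spectrum $\phi(\Omega)$ be even and bounded, with $0\le\phi\le1/D$. Let it vanish outside a bounded set on which the filters producing $h_{\rm out}$ are bounded. Put $\Phi=\int_0^\infty\phi\,d\Omega/2\pi$. By Eq.~\eqref{eq:D},
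\begin{equation}
\widetilde{\rm Var}\,O=\int_0^\infty\frac{d\Omega}{2\pi}\,\phi^2\tilde S\le\Phi .
\end{equation}
The response of $O$ to the impulse $h=\delta(t)$ is $2\Phi$. This impulse displaces $A_2$ by $GL$ at $t=0$, so $2\Phi\le GL|\bm z_A(0)|$. Equations~\eqref{eq:var} and \eqref{eq:Pi} then give
\begin{equation}
\Phi\ge\frac{\nu_s+\nu_a}{2\eta}\,\frac{4\Phi^2}{G^2L^2},\quad\text{or}\quad
\Phi\le\frac{\eta\,G^2L^2}{2(\nu_s+\nu_a)} .
\end{equation}
Letting $\phi$ increase to $1/D$ proves Eq.~\eqref{eq:sum}.

MSR attains equality in Eq.~\eqref{eq:sum}. Indeed, Eq.~\eqref{eq:F} gives
\begin{equation}\label{eq:Fid}
(F-1+\nu_s)\,\epsilon_*=(\nu_s+\nu_a)/\eta ,
\end{equation}
and $\int_0^\infty d\Omega/(2\pi S_0)=G^2L^2/2$.

Suppose now that another network of the same quality has $S\le F'S_\epsilon$ for $\Omega_1\le\Omega\le\Omega_2$. We insert this in Eq.~\eqref{eq:sum}, keep only that band, and use Eq.~\eqref{eq:Fid}:
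\begin{equation}\label{eq:minimax}
\begin{split}
F'-1+\nu_s&\ge\vartheta\,(F-1+\nu_s),\\
\vartheta&=\frac2\pi\Big(\arctan\frac{\Omega_2}{\gamma_*}-\arctan\frac{\Omega_1}{\gamma_*}\Big).
\end{split}
\end{equation}
For the full band $\vartheta=1$, so $F'\ge F$. \textit{No linear network of the same quality stays uniformly closer to the loss limit than MSR.} A network that has lower shot noise in one band must have higher shot noise in another. The conclusion depends little on extreme frequencies: for the band from 10\,Hz to 5\,kHz, $\vartheta=0.94$.

\textit{Comparison with BIS.---}The gap to BIS can be given explicitly. Each of its OPAs adds a phase-quadrature noise $\delta$ on the side facing the arms, set by the loss of the OPA [Eq.~(9) of Ref.~\cite{VKM}]. From Eqs.~\eqref{eq:model} and \eqref{eq:loss}, omitting the $\bm n_j$,
\begin{equation}
f_2=\frac{\tau(\gamma-\gamma_\epsilon+i\Omega)\,e_2+\sqrt{2\gamma\tau}\,GLh}{\gamma+\gamma_\epsilon-i\Omega}.
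\end{equation}
The two added noises enter $e_2$ and $f_2$, and cannot be separated from $h$. For any SRM and any gain, the shot noise therefore obeys
\begin{align}
\frac{S_{\rm BIS}}{S_\epsilon}&\ge1+\delta\,\frac{\tau^2(\gamma-\gamma_\epsilon)^2+(\gamma+\gamma_\epsilon)^2+(1+\tau^2)\Omega^2}{\epsilon_{\rm SRC}\,(\gamma_*^2+\Omega^2)}\nonumber\\
&\approx1+\frac{2\delta}{\epsilon_{\rm SRC}}\,\frac{\gamma^2+\Omega^2}{\gamma_*^2+\Omega^2}.\label{eq:BIS}
\end{align}

Now move the same two OPAs outside a matched SRM. At high gain $\nu_s=\nu_a=\delta$, so $F\approx1+2\delta/\epsilon_*$. The worst-case excess over the limit falls by the factor $\epsilon_*/\epsilon_{\rm SRC}\approx5.4$. MSR has the lower shot noise at all frequencies above $\sqrt{\gamma\gamma_*}/2\pi\approx97$\,Hz. BIS can have the lower shot noise below this frequency, where radiation pressure noise becomes important. Table~\ref{tab} gives some values.

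\begin{table}[t]
\caption{Shot noise spectral density in units of $S_\epsilon$, for the parameters of Sec.~\ref{sec:design} and high-gain OPAs with added noise $\delta$ per pass. The entries are evaluated from Eqs.~\eqref{eq:F} and \eqref{eq:BIS}. With lossless filter cavities, the MSR column also gives the total quantum noise in units of $S_{\rm lim}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & MSR & \multicolumn{3}{c}{BIS}\\
$\delta$ & all frequencies & 30\,Hz & 300\,Hz & 2\,kHz\\
\hline
$0.1\%$ & 1.4 & 1.1 & 2.3 & 3.0\\
$0.5\%$ & 2.8 & 1.5 & 7.5 & 11\\
$1\%$ & 4.7 & 2.0 & 14 & 21\\
\end{tabular}
\end{ruledtabular}
\end{table}

This comparison is at equal $\delta$ and with equal arms. Reference~\cite{VKM} found that external squeezing and amplification do not saturate Eq.~\eqref{eq:MSE}, but its model has injection and output losses between those OPAs and the SRM. Here such losses are part of $\nu_s$ and $\nu_a$. Keeping them small calls for a single-path layout like that of Ref.~\cite{Rittmeyer}. Mode mismatch also contributes to $\nu_s$ and $\nu_a$, and may be less harmful inside the SRC~\cite{VKM}. We have not modelled that effect.

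\section{Summary and outlook}

A matched SRM reduces the arm and SRC losses to one constant attenuator. This gives the exact loss limit, Eq.~\eqref{eq:lim}, which includes radiation pressure and holds for every strategy at the dark port. It also gives a scheme whose total quantum noise follows this limit within the constant factor $F$, with no unstable filter and no auxiliary mechanical oscillator. In shot noise, $F$ is the smallest worst-case factor that components of a given quality allow. White light cavities and internal squeezers cannot reduce it.

The requirements remain demanding. Reaching $F=2$ needs $\nu_s+\nu_a\approx0.54\%$, compared with $2\delta\approx0.1\%$ for OPAs inside the SRC. Filter cavity loss adds to $\nu_s$ and $\nu_a$ at low frequencies, so the radiation pressure branch of the limit needs long cavities of very low loss. We have also neglected phase noise and classical noise.

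Several questions are left open. For optomechanical filters we have proved the bound~\eqref{eq:sum}, but we have not constructed a broadband external squeezer and amplifier of the same quality. The sum rule excludes ponderomotive squeezing in the arms, which may lower the total noise below $FS_{\rm lim}$ at low frequencies, though never below $S_{\rm lim}$. Finally, Eq.~\eqref{eq:Fisher} concerns deterministic signals read through the dark port of fixed arm cavities. Stochastic signals, a second meter on the test masses, and other arm topologies need their own analysis.

\end{document}
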